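\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\bf\Large On the maximal stabilizer entropy of a multi-qubit
state}\bigskip\\
(Claude. Autonomous unpublished manuscript)
\end{center}
\vskip 1cm

\begin{quote}
{\bf Abstract.} We determine the largest stabilizer R\'enyi entropy
of an $n$-qubit state, up to $o(1)$, for every order $\alpha\neq 2$.
It is $n-o(1)$ for $0<\alpha<2$ and $n/(\alpha-1)-o(1)$ for
$\alpha>2$. Equiangular orbits of the Pauli group of full size exist
only for one and three qubits, but we construct, for all $n$, states
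almost all of whose Pauli expectations have absolute value
$(1+o(1))2^{-n/2}$. As a consequence, we find the first two terms of
the contextuality degree of the binary symplectic polar spaces and of
their hyperbolic and elliptic quadrics (Theorem \ref{main}).
\end{quote}
\vskip 1cm

\section{Introduction}

Let $d=2^{n}$ and let $\{e_{x}:x\in\F_{2}^{n}\}$ be the standard basis
of $\mathbb{C}^{d}$. An \textit{$n$-qubit state} is a unit vector of
$\mathbb{C}^{d}$. For $v=(a,b)\in\F_{2}^{n}\times\F_{2}^{n}$, define
$$D_{v}e_{x}=(-1)^{b\cdot x}e_{x+a},\qquad Q^{+}(v)=a\cdot b.$$
The matrices $\pm D_{v}$ form the extraspecial group $2_{+}^{1+2n}$.
We have $D_{v}^{2}=(-1)^{Q^{+}(v)}I$ and
$D_{u}D_{v}=(-1)^{[u,v]}D_{v}D_{u}$, where $[\,,\,]$ is the symplectic
form associated with $Q^{+}$. The \textit{Pauli observable} $P_{v}$ is
$D_{v}$ or $iD_{v}$ according as $Q^{+}(v)=0$ or $1$. It is Hermitian,
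and its \textit{expectation} in the state $\psi$ is the real number
$\langle P_{v}\rangle_{\psi}=\psi^{*}P_{v}\psi$. We write
$$f_{\psi}(v)=d\,\langle P_{v}\rangle_{\psi}^{2}.$$
The $P_{v}$ are an orthogonal basis of the $d\times d$ matrices, so
$\E_{v}f_{\psi}=1$, where $\E_{v}$ is the average over
$v\in\F_{2}^{2n}$. Logarithms are to base $2$.

\subsection{Stabilizer entropies}

The following quantities measure the `magic' of a state, that is, how
far it is from being a common eigenvector of $d$ Pauli observables.

\begin{definition}
(\cite{LOH}) For $\alpha>0$, $\alpha\neq1$, the stabilizer R\'enyi
entropy of order $\alpha$ of an $n$-qubit state $\psi$ is
$$M_{\alpha}(\psi)=\frac{1}{1-\alpha}\log\Big(\frac{1}{d}\sum_{v}
|\langle P_{v}\rangle_{\psi}|^{2\alpha}\Big)
=n-\frac{\log\E_{v}f_{\psi}^{\alpha}}{\alpha-1},$$
and $M_{1}(\psi)$ is its limit as $\alpha\to1$.
\end{definition}

The number $M_{\alpha}(\psi)$ is at most $n$ and is a non-increasing
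function of $\alpha$. The order $1/2$ corresponds to the
\textit{stabilizer norm}
$d^{-1}\sum_{v}|\langle P_{v}\rangle_{\psi}|$ of Campbell \cite{Ca}.
Let $M_{\alpha}(n)$ be the maximum of $M_{\alpha}(\psi)$ over all
$n$-qubit states. Since $f_{\psi}(0)=d$, Jensen's inequality gives
\begin{equation}\label{sic}
M_{\alpha}(n)\leq\frac{1}{1-\alpha}
\log\frac{1+(d-1)(d+1)^{1-\alpha}}{d}.
\end{equation}
A state attains this bound if and only if the vectors $P_{v}\psi$ span
$d^{2}$ equiangular lines (see Cuffaro and Fuchs \cite{CF} for
$\alpha\geq2$). Such a state exists for $n=1$ and, by Hoggar
\cite{Ho}, for $n=3$. Godsil and Roy \cite{GR} showed that there is
none for any other $n$.

This leaves the problem of finding the maximal magic of $n$ qubits.
For two qubits it was studied by Liu, Low and Yin \cite{LLY}, and the
value of $M_{1/2}(4)$ is given in (\cite{RNMS}, Corollary 9). For the
analogous groups in characteristic at least $5$, the cubic phases of
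Alltop (\cite{Al}, \cite{KR}) have almost all their expectations of
equal absolute value, but this construction fails in characteristic
$2$. The Pauli expectations of a random state are approximately
Gaussian \cite{TDS}. So, for $\alpha\leq2$, a random state misses the
bound (\ref{sic}) by a positive constant; for instance, its stabilizer
norm is about $\sqrt{2/\pi}\cdot2^{n/2}$. We know of no earlier
sequence of states which closes this gap for any $\alpha\leq2$.

\subsection{Polar spaces and contextuality}

For $v=(a,b)$, put $Q^{-}(v)=a\cdot b+a_{1}+b_{1}$. Let $X$ be the set
of all non-zero vectors of $\F_{2}^{2n}$, or the set of those on which
$Q^{+}$ vanishes, or the set of those on which $Q^{-}$ vanishes. Let
$\mathcal{L}$ consist of the triples $\{u,v,u+v\}\subseteq X$ with
$[u,v]=0$. The point-line geometry $S=(X,\mathcal{L})$ is the
\textit{polar space} $W(2n-1,2)$, $Q^{+}(2n-1,2)$ or $Q^{-}(2n-1,2)$,
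respectively. For a line $l=\{u,v,w\}$ we have
$P_{u}P_{v}P_{w}=\chi(l)I$ with $\chi(l)=\pm1$.

\begin{definition}
(\cite{BHGMS}) The contextuality degree $\deg S$ is the minimum, over
all maps $g:X\to\{\pm1\}$, of the number of lines $l=\{u,v,w\}$ with
$g(u)g(v)g(w)\neq\chi(l)$.
\end{definition}

This number does not depend on the signs chosen for the $P_{v}$. It
has been computed for $n\leq4$ (see \cite{LGG} and \cite{RNMS}), and
upper bounds for a few larger $n$ were found by computer in
\cite{MSGHK}. The next identity is attributed to Jonah in \cite{RNMS}.

\begin{theorem}\label{trace}
(\cite{RNMS}, Theorem 1) Let $H_{g}=\sum_{v\in X}g(v)P_{v}$. Then
$$\deg S=\frac{|\mathcal{L}|}{2}-\frac{1}{12d}\max_{g}\tr H_{g}^{3}.$$
\end{theorem}

For $S=W(2n-1,2)$ and $n\geq2$ it yields
$\deg S/|\mathcal{L}|\geq\frac12-\frac{\sqrt{d+1}}{d+2}$, with equality
only for $n=3$ (\cite{RNMS}, Corollary 5).

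\subsection{The main result}

The exceptional behaviour of three qubits returns in the limit.

\begin{theorem}\label{main}
The following hold as $n\to\infty$.
\begin{enumerate}
\item[$(i)$] There are $n$-qubit states $\varphi_{n}$ such that
$\E_{v}|f_{\varphi_{n}}-1|^{\alpha}\to0$ for every $\alpha\in[1,2)$.
In particular,
$|\langle P_{v}\rangle_{\varphi_{n}}|=(1+o(1))2^{-n/2}$ for all but
$o(4^{n})$ vectors $v$.

\item[$(ii)$] $M_{\alpha}(n)=n-o(1)$ for each $\alpha\in(0,2)$, and
$M_{\alpha}(n)=\frac{n}{\alpha-1}-o(1)$ for each $\alpha>2$. In
particular, the largest stabilizer norm is $(1-o(1))2^{n/2}$.

\item[$(iii)$] $\deg S=\big(\frac12-(c+o(1))2^{-n/2}\big)|\mathcal{L}|$,
where $c=1$ for $W(2n-1,2)$ and $Q^{-}(2n-1,2)$, and $c=\sqrt2$ for
$Q^{+}(2n-1,2)$.
\end{enumerate}
\end{theorem}

Thus (\ref{sic}) is attained up to $o(1)$ for every $\alpha\neq2$. The
range $\alpha>2$ is easy, as random states suffice there. We do not
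settle the order $\alpha=2$. For it, random states \cite{LOH} and
(\ref{sic}) give $n-2\leq M_{2}(n)\leq n-1+o(1)$, so the range of
$\alpha$ in $(i)$ cannot be enlarged.

Our states are supported on subsets of $\F_{2}^{n}$ in which almost
every vector is the sum of exactly one unordered pair. These come from
the commutator maps of $2$-groups of class two in which almost every
element has the smallest possible centralizer. Section 2 contains the
linear algebra that we need. We construct the commutator maps in
Section 3 and the subsets in Section 4. Theorem \ref{main} is deduced
in Section 5.

\section{Elementary Properties of Chains}

All fields in Sections 2 to 4 are finite of characteristic $2$. In
these sections we fix $\beta\in(0,1)$ and a positive integer $L$ such
that
$$\gamma=\beta(1+1/L)<1.$$

Let $F$ be a field, $p\geq1$, $s,t\in F^{p}$ and $z\in F^{Lp}$. Put
$N=(L+1)p$ and form the concatenations
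$$(c_{1},\dots,c_{N})=(s,z),\qquad(c'_{1},\dots,c'_{N})=(z,t).$$

\begin{definition}
The chain with data $(s,t,z)$ is the pair of $F$-linear maps
$R:F^{N}\to F^{N}$ and $\rho:F^{N}\to F$ given by
$$(Rw)_{1}=c'_{1}w_{1},\quad
(Rw)_{i}=c'_{i}w_{i}+c_{i-1}w_{i-1}\ \ (1<i\leq N),\quad
\rho(w)=c_{N}w_{N}.$$
\end{definition}

We write $\iota=(1,0,\dots,0)\in F^{N}$. Encoding a product by a
bidiagonal matrix is a familiar device (compare \cite{Va}). The
entries $z_{j}$ cancel from the product. They are inserted to keep the
kernel of $R$ small when many of the $s_{i}$ and $t_{i}$ vanish
together.

\begin{lemma}\label{chain}
Let $\nu$ be the number of zero entries of $z$. Let $\kappa=1$ if $t$
has a zero entry, and $\kappa=0$ otherwise.
\begin{enumerate}
\item[$(i)$] If $\nu=\kappa=0$, then $R$ is invertible, and
$Rw=y\iota$ with $y\in F$ implies that
$\rho(w)=y\,s_{1}\cdots s_{p}/(t_{1}\cdots t_{p})$.
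\item[$(ii)$] $\dim_{F}\ker R\leq(1+1/L)(\nu+\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
$(i)$ Solving the equations in order gives
$\rho(w)=y\prod c_{i}/\prod c'_{i}$.

$(ii)$ Let $Rw=0$. Then $w$ is determined by the coordinates $w_{i}$
with $c'_{i}=0$. If $\kappa=0$, there are $\nu$ of these.

Let $\kappa=1$. Cut $z$ into $L$ consecutive blocks of length $p$ and
choose $l$ such that block $l$ has at most $\nu/L$ zeros. Rows
$1,\dots,lp$ determine $w_{1},\dots,w_{lp}$ from those $w_{i}$ with
$i\leq lp$ and $c'_{i}=0$. Rows $N,N-1,\dots,lp+2$ determine
$w_{N-1},\dots,w_{lp+1}$ from $w_{N}$ and those $w_{i}$ with $lp<i<N$
and $c_{i}=0$. Now $c'_{1},\dots,c'_{lp}$ make up blocks $1,\dots,l$
of $z$, while $c_{lp+1},\dots,c_{N}$ make up blocks $l,\dots,L$. So
$w$ is determined by at most $1+\nu+\nu/L$ coordinates.
\end{proof}

\begin{corollary}\label{kernel}
Suppose that each $t_{i}$ is a positive power of one element $x\in F$,
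and that exactly $j$ of $x,z_{1},\dots,z_{Lp}$ are zero. Then
$|\ker R|^{\beta}\leq|F|^{\gamma j}$, whatever $s$ may be.
\end{corollary}

\begin{lemma}\label{zeros}
Let $j$ be the number of zeros among $J$ independent uniformly random
elements of $F$, and put $\xi(F,J)=(1+|F|^{\gamma-1})^{J}-1$. Then
$$\E\big[\,|F|^{\gamma j}\,\mathbf{1}_{j>0}\big]\leq\xi(F,J).$$
Further, $\xi(F,J)\to0$ if $|F|\to\infty$ and $J=O(\log|F|)$.
\end{lemma}

\begin{proof}[\bf Proof]
The expectation is at most
$\sum_{j\geq1}\binom{J}{j}|F|^{-j}|F|^{\gamma j}=\xi(F,J)$. The last
statement holds because $\gamma<1$.
\end{proof}

\begin{notation}\label{linear}
Let $k$ be a subfield of $F$, let $V$ be a $k$-space, and let
$s_{i},t_{i},z_{j}$ be $k$-linear maps from $V$ to $F$. For $a\in V$,
we denote by $(R_{a},\rho_{a})$ the chain with data
$(s(a),t(a),z(a))$. Both $R_{a}$ and $\rho_{a}$ are $k$-linear
functions of $a$.
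\end{notation}

\section{Alternating Maps}

Let $k$ be a field. A \textit{$k$-system} is an alternating
$k$-bilinear map $B:V\times V\to W$, where $V$ and $W$ are finite
$k$-spaces with $\dim W=\dim V-1$. Its \textit{dimension} is $\dim V$.
For $a\in V$, put
$$K_{a}=\{u\in V:B(a,u)=0\}.$$
Then $ka\subseteq K_{a}$. We call $a$ \textit{regular} if $a\neq0$ and
$K_{a}=ka$, and \textit{singular} otherwise.

\begin{definition}
The defect of a $k$-system is
$$\delta=\frac{1}{|V|}\sum_{a\ \mathrm{singular}}|K_{a}|^{\beta}.$$
\end{definition}

The term $a=0$ shows that $\delta\geq|V|^{\beta-1}$. The determinant
on $k^{2}$ is a $k$-system in which only $0$ is singular, so its
defect is $|k|^{2\beta-2}$. An $\F_{2}$-system of dimension greater
than two always has non-zero singular vectors, by Nyberg's bound
\cite{Ny}. We shall see that its defect can nevertheless be
arbitrarily small. We begin over a large field and pass repeatedly to
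the subfield of index two.

\subsection{Increasing the dimension}

The next construction is of the kind used for lengthening covering
codes (see \cite{Da}).

\begin{lemma}\label{lift}
Let $B$ be a $k$-system on $V$ of defect $\delta$, let $F$ be an
extension of $k$ with $|F|\leq|V|$, and put $\eta=|F|^{\beta-1}$. Then
there is a $k$-system on $V\oplus F$ of defect at most
$(1+\eta)\delta+|k|^{\beta}\eta$. If $|F|=|V|$, there is one of defect
at most $(1+\eta)\delta$.
\end{lemma}

\begin{proof}[\bf Proof]
Choose a surjective $k$-linear map $\ell:V\to F$ uniformly at random
and put
$$B'\big((a,b),(u,v)\big)=\big(B(a,u),\ \ell(a)v+\ell(u)b\big)
\in W\oplus F.$$
If $\ell(a)\neq0$, then $|K_{(a,b)}|=|K_{a}|$, and $(a,b)$ is regular
whenever $a$ is. If $\ell(a)=0$, then $|K_{(a,b)}|\leq|F||K_{a}|$. For
$a\neq0$, the latter case has probability at most $1/|F|$, and it does
not occur if $|F|=|V|$. Finally, $|K_{(0,b)}|=|V|=|K_{0}|$ for
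$b\neq0$.

Now average $|K_{(a,b)}|^{\beta}$, counted only when $(a,b)$ is
singular, over $b$ and $\ell$. For singular $a$, including $a=0$, the
result is at most $(1+\eta)|K_{a}|^{\beta}$. For regular $a$, it is at
most $|k|^{\beta}\eta$, and it is zero if $|F|=|V|$. Averaging over
$a$, we see that some $\ell$ gives the required bound.
\end{proof}

\begin{corollary}\label{large}
Suppose that there is a $k$-system of dimension $m_{0}$ and defect
$\delta\leq1/2$.
\begin{enumerate}
\item[$(i)$] For each $j\geq0$, there is a $k$-system of dimension
$m_{j}=2^{j}m_{0}$ and defect at most $2\delta$.
\item[$(ii)$] If $k=\F_{2}$, then for each $m\geq8m_{0}$ there is a
$k$-system of dimension $m$ and defect at most $17\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}[\bf Proof]
$(i)$ Let $\eta_{0}=|k|^{m_{0}(\beta-1)}\leq\delta$. Applying the last
statement of Lemma \ref{lift} repeatedly multiplies the defect by at
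most $\prod_{i\geq0}(1+\eta_{0}^{2^{i}})=(1-\eta_{0})^{-1}\leq2$.

$(ii)$ Choose $j\geq2$ with $2m_{j}\leq m<4m_{j}$. Then $m-m_{j}$ is a
sum of three integers lying between $m_{0}$ and $m_{j}$. Starting from
the system in $(i)$, apply Lemma \ref{lift} with fields of these three
degrees. Each time $\eta\leq\eta_{0}$, so a defect $\delta'$ becomes
at most $\frac32\delta'+2\delta$. The final defect is less than
$17\delta$.
\end{proof}

\subsection{Passing to a subfield}

Let $k=\F_{q}$ and $k'=\F_{\sigma}$, where $\sigma=q^{2}$.

\begin{lemma}\label{norm}
Let $F$ be an extension of $k'$ of degree $h$, a power of $2$. Then
there are integers $j_{1},\dots,j_{p}\geq0$, with $1\leq p\leq
h\sigma$, such that
$$x^{q+1}\prod_{i=1}^{p}
\frac{x^{\sigma^{j_{i}+1}}}{x^{\sigma^{j_{i}}}}\in k\setminus\{0\}
\qquad\text{for all }x\in F\setminus\{0\}.$$
\end{lemma}

\begin{proof}[\bf Proof]
Let $r=1+q+\dots+q^{2h-1}$, so that $x^{r}$ is the norm of $x$ over
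$k$. We have $r\equiv h(q+1)\pmod{\sigma-1}$. As $q-1$ is odd, there
is $e\geq1$ with $eh\equiv1\pmod{q-1}$. Then $er=q+1+(\sigma-1)m$ for
some integer $m$. Choose $m'\equiv m\pmod{\sigma^{h}-1}$ with $1\leq
m'\leq\sigma^{h}-1$. The expansion of $m'$ in base $\sigma$ gives
$m'=\sigma^{j_{1}}+\dots+\sigma^{j_{p}}$ with $p\leq h\sigma$. The
displayed element equals $x^{q+1+(\sigma-1)m'}=x^{er}$.
\end{proof}

\begin{proposition}\label{descent}
If there is a $k'$-system of defect $\delta\leq1/2$, then there is a
$k$-system of defect at most $3\delta$.
\end{proposition}

\begin{proof}[\bf Proof]
Take $F$, $p$ and the $j_{i}$ as in Lemma \ref{norm}, and let
$B:V\times V\to W$ be a $k'$-system of defect at most $2\delta$. By
Corollary \ref{large}$(i)$, $|V|$ may be taken arbitrarily large after
$F$ has been chosen. Let $x,z_{1},\dots,z_{Lp}$ be independent
uniformly random $k'$-linear maps from $V$ to $F$. The maps
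$$s_{i}(a)=x(a)^{\sigma^{j_{i}+1}},\qquad
t_{i}(a)=x(a)^{\sigma^{j_{i}}}$$
are also $k'$-linear, so we have chains $(R_{a},\rho_{a})$ depending
$k'$-linearly on $a$ (Notation \ref{linear}). Let $\tau:F\to k$ be a
$k$-linear map which is the identity on $k$. On $V'=V\oplus F^{N}$,
define $B'((a,b),(u,v))\in W\oplus F^{N}\oplus k$ to have the three
components
\begin{gather*}
B(a,u),\\
R_{a}v+R_{u}b+\big(x(a)^{q}x(u)+x(a)x(u)^{q}\big)\iota,\\
\tau\big(\rho_{a}(v)+\rho_{u}(b)\big).
\end{gather*}
This map is alternating and $k$-bilinear, and its target has $|V'|/q$
elements. So it is a $k$-system. The first two components show that
\begin{equation}\label{fibre}
|K_{(a,b)}|\leq|K_{a}|\,|\ker R_{a}|.
\end{equation}

Let $j(a)$ be the number of zeros among
$x(a),z_{1}(a),\dots,z_{Lp}(a)$. We claim that $(a,b)$ is regular if
$a$ is regular and $j(a)=0$. Let $(u,v)\in K_{(a,b)}$. The first
component gives $u=\lambda a$ with $\lambda\in k'$. Put $w=v+\lambda
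b$. Since $R_{u}=\lambda R_{a}$ and $\rho_{u}=\lambda\rho_{a}$, the
other two components give
$$R_{a}w=(\lambda+\lambda^{q})\,x(a)^{q+1}\iota,\qquad
\tau(\rho_{a}(w))=0.$$
By Lemmas \ref{chain}$(i)$ and \ref{norm}, $\rho_{a}(w)$ is the
product of $\lambda+\lambda^{q}\in k$ and a non-zero element of $k$.
So $\lambda+\lambda^{q}=0$, that is, $\lambda\in k$. Then $w=0$,
because $R_{a}$ is invertible. Hence $(u,v)=\lambda(a,b)$, as claimed.

For $a\neq0$, the elements $x(a),z_{1}(a),\dots,z_{Lp}(a)$ are
independent and uniform in $F$. Put $\xi=\xi(F,Lp+1)$. By
(\ref{fibre}), Corollary \ref{kernel} and Lemma \ref{zeros}, the
expected defect of $B'$ is at most
$$2\delta(1+\xi)+\sigma^{\beta}\xi+|V|^{\beta-1}|F|^{N\beta}.$$
The three terms come from the singular $a\neq0$, the regular $a$, and
$a=0$, respectively. Since $p=O(\log|F|)$, we have $\xi\to0$ as
$h\to\infty$. Choosing first $h$ and then $V$ large, we make the sum
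less than $3\delta$.
\end{proof}

\begin{corollary}\label{systems}
Let $\varepsilon>0$. For all sufficiently large $m$, there is an
$\F_{2}$-system of dimension $m$ and defect at most $\varepsilon$.
\end{corollary}

\begin{proof}[\bf Proof]
Let $q=2^{2^{i}}$, with $i$ so large that
$17\cdot3^{i}q^{2\beta-2}\leq\min(\varepsilon,1)$. Starting from the
determinant on $\F_{q}^{2}$, apply Proposition \ref{descent} $i$ times
and then Corollary \ref{large}$(ii)$.
\end{proof}

\section{Sets with Few Repeated Sums}

For $A\subseteq\F_{2}^{n}$ and $z\in\F_{2}^{n}$, let $r(z)$ be the
number of ordered pairs of elements of $A$ with sum $z$. Then
$r(0)=|A|$, and $r(z)$ is even for $z\neq0$. Put
$$\Delta(A)=\frac{1}{|A|^{2}}\sum_{z:\,r(z)>2}r(z)^{1+\beta}.$$
This is the average of $r^{\beta}\mathbf{1}_{r>2}$, evaluated at the
sum of a uniformly random ordered pair from $A$.

\begin{proposition}\label{sets}
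Let $\varepsilon>0$. For all sufficiently large $n$, there is a set
$A\subseteq\F_{2}^{n}$ such that
$$(1-\varepsilon)2^{n+1}\leq|A|^{2}\leq2^{n+1}\qquad\text{and}\qquad
\Delta(A)\leq\varepsilon.$$
\end{proposition}

We prove this separately for the two parities of $n$.

\subsection{Odd dimension}\label{odd}

We take the graph of a quadratic map, as is usual for almost perfect
nonlinear functions (see \cite{CCZ}). Let $B:V\times V\to W$ be an
$\F_{2}$-system of dimension $m$ and defect $\delta$. Fix a basis
$b_{1},\dots,b_{m}$ of $V$ and put
$\pi(\sum v_{i}b_{i})=\sum_{i<j}v_{i}v_{j}B(b_{i},b_{j})$. Then
\begin{equation}\label{graph}
(v,\pi(v))+(v+a,\pi(v+a))=(a,\pi(a)+B(a,v)).
\end{equation}
The set $A=\{(v,\pi(v)):v\in V\}$ has $2^{m}$ elements and lies in a
space of dimension $n=2m-1$. The value of $r$ at the sum (\ref{graph})
is $|K_{a}|$, so $\Delta(A)\leq\delta$. For odd $n$, Proposition
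\ref{sets} now follows from Corollary \ref{systems}.

\subsection{Even dimension}

Here $|A|$ has to be close to $\sqrt2$ times a power of $2$. We obtain
this factor from a theorem of Kabatiansky and Panchenko.

\begin{theorem}\label{packing}
(\cite{KP}) As $l\to\infty$, the largest subset of $\F_{2}^{l}$ with
minimum Hamming distance at least $3$ has $(1-o(1))2^{l}/(l+1)$
elements.
\end{theorem}

\begin{lemma}\label{factor}
Let $\varepsilon>0$. There are an $\F_{2}$-space $G$ of odd dimension,
a set $Y$ with $|Y|^{2}\geq(1-\varepsilon)|G|$, and maps
$S_{0},S_{1}:Y\to G$ such that $(y,y')\mapsto S_{0}(y)+S_{1}(y')$ is
injective.
\end{lemma}

\begin{proof}[\bf Proof]
Let $j$ be large, $l=\lfloor2^{j}\sqrt2\rfloor$ and $l'=l-2j-1$. The
space $G=\F_{2}^{l}\oplus\F_{2}^{l'}$ has odd dimension. Let
$C_{0}\subseteq\F_{2}^{l}$ be the set of vectors of weight at most
one, and let $C_{1}$ be the set in Theorem \ref{packing}. The sums of
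an element of $C_{0}\times\F_{2}^{l'}$ and an element of
$C_{1}\times\{0\}$ are all distinct. As $j\to\infty$, both of these
sets have $(1+o(1))2^{l-j-1/2}=(1+o(1))|G|^{1/2}$ elements. Discard
points from the larger one until the sizes agree, and let $S_{0}$ and
$S_{1}$ enumerate the two sets.
\end{proof}

We enlarge the graph of Subsection \ref{odd} by attaching an element
of $Y$ to each point. The chains will ensure that, in almost every
pair, one member is encoded by $S_{0}$ and the other by $S_{1}$.
Masking the summands so that their sum discloses only a selected
quantity is the idea behind the additive randomized encodings of
\cite{HIKR}; we need no result about them.

\begin{proof}[\bf Proof of Proposition \ref{sets} for even $n$]
Take $G,Y,S_{0},S_{1}$ from Lemma \ref{factor} and put
$D=S_{0}+S_{1}$. Let $h\geq1$, let $F$ be a field containing $G$ as an
$\F_{2}$-subspace, and let $\tau:F\to G$ be an $\F_{2}$-linear
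projection. Let $B,V,W,\pi,m,\delta$ be as in Subsection \ref{odd}. We
shall choose $h$, $F$ and $m$ large, in this order.

Choose linear maps $\ell_{1},\dots,\ell_{h}:V\to\F_{2}$. For each
non-empty $I\subseteq\{1,\dots,h\}$, put $p_{I}=|I|+1$ and choose
$\F_{2}$-linear maps $x_{I}:V\to F$ and $z_{I}:V\to F^{Lp_{I}}$. All
these choices are independent and uniformly random. Let
$(R^{I}_{a},\rho^{I}_{a})$ be the chains defined by $z_{I}$ and
$$s=\big((\ell_{i})_{i\in I},\ x_{I}^{2^{|I|}}\big),\qquad
t=\big(x_{I},\ x_{I},x_{I}^{2},\dots,x_{I}^{2^{|I|-1}}\big).$$
When $x_{I}(a)\neq0$, the quotient $s_{1}\cdots s_{p}/(t_{1}\cdots
t_{p})$ in Lemma \ref{chain}$(i)$ equals $\prod_{i\in I}\ell_{i}(a)$.

Put $U=\bigoplus_{I}F^{(L+1)p_{I}}$. Let $A$ be the image of $V\times
Y\times U$ in $V\oplus W\oplus U\oplus U\oplus G$ under the map which
sends $(v,y,u)$ to
$$\Big(v,\ \pi(v),\ u,\
\big(R^{I}_{v}u_{I}+\ell_{\max I}(v)D(y)\iota\big)_{I},\
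S_{0}(y)+\tau\sum_{I}\rho^{I}_{v}(u_{I})\Big).$$
This map is injective, because $S_{0}$ is. The dimension of the target
is $n=2m-1+2\dim_{\F_{2}}U+\dim G$, which runs through all large even
numbers as $m$ varies. Also $|A|^{2}=2^{n+1}|Y|^{2}/|G|$, as required.
It remains to bound $\Delta(A)$.

Fix a pair $(v,y,u),(v',y',u')$, put $a=v+v'$, and let $r$ be the
number of pairs $(\bar v,\bar y,\bar u),(\bar v',\bar y',\bar u')$
whose images have the same sum as those of the fixed pair. By
(\ref{graph}), the first three components give $\bar v\in v+K_{a}$,
$\bar v'=\bar v+a$ and $\bar u'=\bar u+u+u'$. Once $\bar v,\bar y$ and
$\bar y'$ are given, the fourth component determines $R^{I}_{a}\bar
u_{I}$ for every $I$. So
\begin{equation}\label{count}
r\leq|K_{a}|\,|Y|^{2}\prod_{I}|\ker R^{I}_{a}|.
\end{equation}

Let $j(a)$ be the number of zeros among the $x_{I}(a)$ and the entries
of the $z_{I}(a)$. We claim that $r=2$ if $a$ is regular, $j(a)=0$ and
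some $\ell_{i}(a)$ is non-zero. Here $\bar v\in\{v,v'\}$.
Interchanging the members of the second pair if necessary, we may
assume that $\bar v=v$ and $\bar v'=v'$, and we must show that the two
pairs coincide. Put $w=u+\bar u=u'+\bar u'$ and
$$\theta_{i}=\ell_{i}(v)\big(D(y)+D(\bar y)\big)
+\ell_{i}(v')\big(D(y')+D(\bar y')\big)\in G.$$
The fourth component gives $R^{I}_{a}w_{I}=\theta_{\max I}\,\iota$. By
Lemma \ref{chain}$(i)$,
$$\sum_{I}\rho^{I}_{a}(w_{I})
=\sum_{I}\theta_{\max I}\prod_{i\in I}\ell_{i}(a)
=\sum_{i=1}^{h}\theta_{i}\,\ell_{i}(a)\prod_{l<i}(1+\ell_{l}(a))
=\theta_{i_{0}},$$
where $i_{0}$ is the least index with $\ell_{i_{0}}(a)=1$. The fifth
component now gives
$$S_{0}(y)+S_{0}(\bar y)+S_{0}(y')+S_{0}(\bar y')+\theta_{i_{0}}=0.$$
Let $e=\ell_{i_{0}}(v)$, so that $\ell_{i_{0}}(v')=1-e$. Since
$S_{0}+eD=S_{e}$, the last equation reads
$$S_{e}(y)+S_{1-e}(y')=S_{e}(\bar y)+S_{1-e}(\bar y').$$
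By Lemma \ref{factor}, $y=\bar y$ and $y'=\bar y'$. So every
$\theta_{i}$ is zero, and $w=0$. This proves the claim.

Let $J=\sum_{I}(Lp_{I}+1)$, which does not depend on $F$ or $m$, and
put $\xi=\xi(F,J)$. For a uniformly random pair, $a$ is uniform in
$V$. For fixed $a\neq0$, the probability that all $\ell_{i}(a)$ vanish
is $2^{-h}$. By (\ref{count}), Corollary \ref{kernel} and Lemma
\ref{zeros}, the expected value of $\Delta(A)$ is at most
$$|Y|^{2}\Big((1+\xi)\delta+2(\xi+2^{-h})+|U|\,|V|^{\beta-1}\Big).$$
The three terms again come from the singular $a\neq0$, the regular
$a$, and $a=0$. Choose $h$ and then $F$ such that
$2|Y|^{2}(\xi+2^{-h})\leq\varepsilon/2$. By Corollary \ref{systems},
the other two terms can be made to total at most $\varepsilon/2$ for
every sufficiently large $m$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first construct real states. Their expectations vanish wherever
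$Q^{+}(v)=1$, since $D_{v}$ is then skew-symmetric. So the best
possible behaviour for a real state is that $f_{\psi}$ be close to $2$
on the zeros of $Q^{+}$.

\subsection{Real states}

\begin{proposition}\label{real}
Let $1<\alpha<2$. There are real $n$-qubit states $\psi=\psi_{n}$ such
that, as $n\to\infty$,
$$\sum_{v:\,Q^{+}(v)=0}|f_{\psi}(v)-2|^{\alpha}=o(d^{2}).$$
\end{proposition}

\begin{proof}[\bf Proof]
By Proposition \ref{sets} with $\beta=\alpha-1$, there are sets
$A\subseteq\F_{2}^{n}$ with
\begin{equation}\label{moment}
|A|^{2}=(2-o(1))d,\qquad\sum_{a:\,r(a)>2}r(a)^{\alpha}=o(d).
\end{equation}
Since $\sum_{a}r(a)=|A|^{2}$, it follows that $r(a)=2$ for all but
$o(d)$ vectors $a$. Take independent uniformly random signs
$\epsilon_{x}$ and put $\psi=|A|^{-1/2}\sum_{x\in A}\epsilon_{x}e_{x}$.
For $v=(a,b)$ with $a\cdot b=0$, we have
\begin{equation}\label{T}
\langle P_{v}\rangle_{\psi}=\frac{T(a,b)}{|A|},\qquad
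T(a,b)=\sum_{x\in A\cap(A+a)}\epsilon_{x}\epsilon_{x+a}(-1)^{b\cdot x}.
\end{equation}
If $a\neq0$, the terms for $x$ and $x+a$ are equal, and $T(a,b)$ is
twice a sum of $r(a)/2$ independent uniform signs.

If $r(a)=2$, then $f_{\psi}(v)=4d/|A|^{2}=2+o(1)$ for every choice of
signs. Only $o(d^{2})$ vectors $v$ remain, and $f_{\psi}(v)\leq
T(a,b)^{2}$ for large $n$. So it suffices to choose the signs such
that the sum of $|T(a,b)|^{2\alpha}$ over those $v$ with $r(a)>2$ is
$o(d^{2})$.

For $a\neq0$, the expected value of $T(a,b)^{4}$ is at most
$12r(a)^{2}$, so that of $|T(a,b)|^{2\alpha}$ is at most
$12r(a)^{\alpha}$. By (\ref{moment}), some choice of signs makes the
contribution of these $a$ equal to $o(d^{2})$.

The numbers $T(0,b)$ do not depend on the signs. By Parseval's
identity and (\ref{moment}), $\sum_{b}T(0,b)^{2}=d|A|$ and
$$\sum_{b}T(0,b)^{4}=d\sum_{a}r(a)^{2}\leq
d|A|^{2-\alpha}\sum_{a}r(a)^{\alpha}=O(d^{2}|A|^{2-\alpha}).$$
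H\"older's inequality now gives
$$\sum_{b}|T(0,b)|^{2\alpha}
=O\Big((d|A|)^{2-\alpha}\big(d^{2}|A|^{2-\alpha}\big)^{\alpha-1}\Big)
=O\big(d^{\,2-(2-\alpha)^{2}/2}\big),$$
which is $o(d^{2})$.
\end{proof}

\subsection{Complex states}

We prove $(i)$. Fix $\alpha\in(1,2)$ and let $\psi$ be the real
$(n+1)$-qubit state given by Proposition \ref{real}. Split it into two
halves $\psi^{0},\psi^{1}\in\mathbb{R}^{d}$ according to the last
coordinate of $x\in\F_{2}^{n+1}$. Then $\varphi=\psi^{0}+i\psi^{1}$ is
an $n$-qubit state. For $v=(a,b)\in\F_{2}^{2n}$, put
$$\hat v=\big((a,a\cdot b),(b,a\cdot b)\big)\in\F_{2}^{2n+2}.$$
The map $v\mapsto\hat v$ is injective and $Q^{+}(\hat v)=0$. The
matrix $D_{v}$ is symmetric if $a\cdot b=0$ and skew-symmetric
otherwise. Hence
$$\langle P_{v}\rangle_{\varphi}=\langle P_{\hat v}\rangle_{\psi}=
\left\{\begin{array}{ll}
\psi^{0}\cdot D_{v}\psi^{0}+\psi^{1}\cdot D_{v}\psi^{1}
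&\text{ if }a\cdot b=0,\\
2\,\psi^{1}\cdot D_{v}\psi^{0}&\text{ if }a\cdot b=1.
\end{array}\right.$$
So $f_{\varphi}(v)=f_{\psi}(\hat v)/2$, and
$\E_{v}|f_{\varphi}-1|^{\alpha}\to0$ by Proposition \ref{real}. The
norm $(\E_{v}|f_{\varphi}-1|^{\alpha})^{1/\alpha}$ is non-decreasing
in $\alpha$. Letting $\alpha$ tend to $2$ sufficiently slowly with
$n$, we obtain a single sequence $\varphi_{n}$ as in $(i)$. The second
statement of $(i)$ follows from Markov's inequality.

\subsection{The maximal entropy}

We prove $(ii)$. Let $0<\alpha<2$ and choose $\alpha'\in(1,2)$ with
$\alpha'\geq\alpha$. By $(i)$, $\E_{v}f_{\varphi_{n}}^{\alpha'}\to1$.
So
$$n\geq M_{\alpha}(n)\geq M_{\alpha'}(\varphi_{n})=n-o(1).$$
The stabilizer norm of $\psi$ equals $2^{M_{1/2}(\psi)/2}$, which
gives the statement about it.

Let $\alpha>2$. The term $v=0$ shows that $M_{\alpha}(n)\leq
n/(\alpha-1)$. For the lower bound, use (\ref{T}) with
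$A=\F_{2}^{n}$. Then $T(0,b)=0$ for $b\neq0$. For $a\neq0$,
Khintchine's inequality shows that the expected value of
$|T(a,b)|^{2\alpha}$ is $O(d^{\alpha})$. So some choice of signs gives
$\sum_{v}|\langle P_{v}\rangle_{\psi}|^{2\alpha}=1+O(d^{2-\alpha})$,
and then $M_{\alpha}(\psi)=n/(\alpha-1)-o(1)$.

\subsection{The contextuality degree}

We prove $(iii)$. The upper bounds on $\tr H_{g}^{3}$ used here are
known (\cite{RNMS}, Proposition 2 and Section 5.4), and we repeat the
short argument. The new point is that they are asymptotically
attained.

Put $\mu=2$ if $S=Q^{-}(2n-1,2)$, and $\mu=1$ otherwise. Every
eigenvalue of $H_{g}$ has multiplicity at least $\mu$. Indeed, let
$e=(1,0,\dots,0)\in\F_{2}^{n}$ and let $\Theta$ be complex conjugation
followed by $D_{(e,e)}$. This map is antiunitary, $\Theta^{2}=-I$, and
$\Theta P_{v}\Theta^{-1}=(-1)^{Q^{-}(v)}P_{v}$. In the elliptic case
it preserves every eigenspace of $H_{g}$, so these have even
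dimension.

Define $\Lambda>0$ by $\mu\Lambda^{2}=d|X|=\tr H_{g}^{2}$. Then all
eigenvalues of $H_{g}$ lie in $[-\Lambda,\Lambda]$, and $\tr
H_{g}^{3}\leq\mu\Lambda^{3}$ for every $g$. Up to factors $1+o(1)$,
the parameters are as follows.
\begin{center}
$
\begin{array}{|c|c|c|c|c|}\hline
S&|X|&|\mathcal{L}|&\mu&\Lambda\\ \hline
W(2n-1,2)&d^{2}&d^{4}/12&1&d^{3/2}\\ \hline
Q^{+}(2n-1,2)&d^{2}/2&d^{4}/48&1&d^{3/2}/\sqrt2\\ \hline
Q^{-}(2n-1,2)&d^{2}/2&d^{4}/48&2&d^{3/2}/2\\ \hline
\end{array}
$
\end{center}

In the hyperbolic case, let $\psi$ be the state of Proposition
\ref{real} for $\alpha=3/2$. Then $|\langle
P_{v}\rangle_{\psi}|=(1+o(1))\sqrt{2/d}$ for all but $o(|X|)$ points
$v\in X$. In the other two cases, let $\psi=\varphi_{n}$. Then the
same holds with $1/\sqrt{d}$ in place of $\sqrt{2/d}$. Let $g(v)$ be
the sign of $\langle P_{v}\rangle_{\psi}$, chosen arbitrarily where
this is zero. In each case,
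$$\psi^{*}H_{g}\psi=\sum_{v\in X}|\langle P_{v}\rangle_{\psi}|
\geq(1-o(1))\Lambda.$$
So the $\mu$ largest eigenvalues of $H_{g}$ are $(1-o(1))\Lambda$, and
the squares of the others add up to $o(\Lambda^{2})$. Hence $\tr
H_{g}^{3}=(1-o(1))\mu\Lambda^{3}$. By Theorem \ref{trace},
$$\frac12-\frac{\deg S}{|\mathcal{L}|}
=(1+o(1))\frac{\mu\Lambda^{3}}{12d|\mathcal{L}|}
=\frac{c+o(1)}{\sqrt d},$$
where $c=1,\sqrt2,1$ for the three rows of the table. This completes
the proof of Theorem \ref{main}.

\end{document}
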